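\documentclass[11pt,reqno]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On cup products in the deleted squares of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55R80, 55N45, 55P10}

\begin{abstract}
Evans-Lee and Saveliev used Cheeger--Simons characters to prove that, for an odd prime $p$, a homotopy equivalence between the deleted squares of $L(p,q')$ and $L(p,q)$ can be chosen to act on the fundamental group by a scalar $\alpha$ with $\pm\,q' \equiv q\alpha^2 \pmod p$. We give a short elementary proof of their theorem. One cup product relation in degree five forces the action to be scalar, and the congruence comes from the degree of a map between the lens spaces.
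\end{abstract}

\maketitle

\section{Introduction}
The deleted square of a manifold $M$ is the complement of the diagonal in $M \times M$. Its homotopy type can carry more information than that of $M$, even when $M$ is closed. This was discovered by Longoni and Salvatore \cite{LS}, who used Massey products on universal covers to tell apart the deleted squares of the homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$.

One is led to ask whether a lens space is determined up to homeomorphism by the homotopy type of its deleted square. Miller \cite{miller} computed the relevant Massey products for general lens spaces. Evans-Lee and Saveliev \cite{ES} were able to compare these products in many examples after determining how a homotopy equivalence of deleted squares can act on the fundamental group. To do this, they resolve a singular $3$-cycle into a Seifert fibered manifold and apply the Chern--Simons calculations of Kirk--Klassen \cite{KK} and Auckly \cite{auckly}. A sign is left undetermined, and they settle it by means of the action of deck transformations on the cohomology of the universal cover. The only other account known to us, \cite[Section 19.3]{ADH}, also relies on Chern--Simons invariants.

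In this note, we prove their theorem using only cup products, the Bockstein homomorphism, and Poincar\'e duality. Write $X_0$ and $X'_0$ for the deleted squares of $L(p,q)$ and $L(p,q')$, and $\sigma: X_0 \to X_0$ for the homeomorphism which exchanges the two points. The fundamental groups of both spaces are canonically isomorphic to $\Z/p\,\oplus\,\Z/p$.

\begin{thm}[Evans-Lee and Saveliev]
Let $p$ be an odd prime and $f: X'_0 \to X_0$ a homotopy equivalence. Then one of the homotopy equivalences $f$ and $\sigma\circ f$ induces a homomorphism $\pi_1(X'_0) \to \pi_1(X_0)$ whose matrix in the canonical generators is $\diag\,(\alpha,\alpha)$, where $\pm\,q' \equiv q\alpha^2 \pmod p$.
\end{thm}

The argument runs as follows. The two factors supply mod $p$ cohomology classes $u_1$, $u_2$ of degree one on $X_0$, whose Bocksteins $v_1$, $v_2$ have square zero. In Section \ref{S:coh}, we show that
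\[
u_1 v_1 v_2\; =\; u_2 v_1 v_2\; \neq\; 0.
\]
This is just the Poincar\'e dual of the fact that the diagonal carries the class $(1,1)$ in the first homology of the square. In Section \ref{S:heq}, we see that the non-vanishing of $v_1v_2$ makes the matrix of $f_*$ diagonal or anti-diagonal, and that the equality makes its two non-zero entries agree. Finally, a lens space is a retract of its deleted square, so $f$ gives rise to a map of lens spaces. This map has degree $\pm 1$, and the congruence follows.

The ingredients are all standard. Relations in the cohomology of a deleted square have long been derived from the diagonal class \cite[\S 11]{MS}; see, for instance, Dom\'inguez, Gonz\'alez and Landweber \cite[Section 4]{DGL} for real projective spaces. Our use of classes of square zero imitates the familiar analysis of self-equivalences of $S^2 \times S^2$. The duality isomorphism below, the involution $\sigma$, and a section obtained by displacing the diagonal also appear in \cite{ES}, where one finds a homological version of Lemma \ref{L:three}. No result of that paper is assumed here.


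\section{Cohomology calculations}\label{S:coh}
We collect here the three lemmas needed for the proof. Throughout, $p$ is an odd prime, and (co)homology has coefficients in $\Z/p$ unless other coefficients are shown. All fundamental groups will be abelian, so we suppress base points.


\subsection{Lens spaces}
Let $q$ be prime to $p$ and $\zeta = e^{2\pi i/p}$. The lens space $L = L(p,q)$ is the quotient of $S^3 \subset \C^2$ by the group generated by $\rho(z,w) = (\zeta z,\zeta^q w)$. It inherits an orientation from $S^3$, and $\rho$ is the canonical generator of $\pi_1(L) = \Z/p$. Objects associated with $L' = L(p,q')$ will be marked with a prime.

Recall that $H^k(L) = \Z/p$ for $0 \le k \le 3$. Let $u \in H^1(L) = \Hom(\Z/p,\Z/p)$ be the identity homomorphism and let $v = \beta u \in H^2(L)$, where $\beta$ is the Bockstein of the sequence $0 \to \Z/p \to \Z/p^2 \to \Z/p \to 0$. Every homomorphism $\Z/p \to \Z/p^2$ reduces to zero mod $p$, so $\beta$ is injective on $H^1(L)$ and $v$ generates $H^2(L)$. By Poincar\'e duality, $uv$ generates $H^3(L)$.

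The following lemma belongs to the classical homotopy classification of lens spaces, see \cite[\S 29]{cohen}. We include its proof for completeness.

\begin{lemma}\label{L:degree}
If $g: L' \to L$ induces multiplication by $\alpha$ on the fundamental groups, then $q'\deg g \equiv q\alpha^2 \pmod p$.
\end{lemma}

\begin{proof}
Since $g^*(uv) = \alpha^2 u'v'$, the degree of $g$ modulo $p$ is determined by $\alpha$. It is therefore enough to check the formula on one map inducing $\alpha$. Represent $\alpha$ by a positive integer and choose $m > 0$ with $mq' \equiv \alpha q \pmod p$. The self-map
\[
h\,(re^{i\theta},\,te^{i\varphi})\; =\; (re^{i\alpha\theta},\,te^{im\varphi})
\]
of $S^3$, written in polar coordinates, has degree $\alpha m$ and satisfies $h\circ\rho' = \rho^{\alpha}\circ h$. It descends to a map $L' \to L$ of the same degree which induces $\alpha$, and $q'\alpha m \equiv q\alpha^2 \pmod p$.
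\end{proof}


\subsection{Squares of lens spaces}\label{S:squares}
Let $X = L \times L$, with projections $\pr_1$ and $\pr_2$, and put $u_i = \pr_i^* u$ and $v_i = \pr_i^* v = \beta u_i$. Because $H^4(L) = 0$, we have
\begin{equation}\label{E:squares}
v_1^2\; =\; v_2^2\; =\; 0.
\end{equation}
By the K\"unneth formula, $u_1v_1v_2$ and $u_2v_1v_2$ form a basis of $H^5(X)$. The involution $\sigma(x,y) = (y,x)$ interchanges these two classes. It reverses the orientation of $X$ because $L$ has odd dimension.


\subsection{Deleted squares}
Let $X_0 = X - \Delta$, where $\Delta$ is the diagonal. Since $\Delta$ has codimension three, the inclusion identifies $\pi_1(X_0)$ with $\pi_1(X) = \Z/p\,\oplus\,\Z/p$, and this defines the canonical generators of $\pi_1(X_0)$. We keep the names $u_i$ and $v_i$ for the restrictions of these classes to $X_0$. Thus $u_1$ and $u_2$ are the two coordinate functions on $\pi_1(X_0)$.

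Poincar\'e--Lefschetz duality \cite[Section VI.8]{bredon}, applied to the complement of an open tubular neighborhood of $\Delta$, gives a commutative diagram
\begin{equation}\label{E:duality}
\begin{CD}
H^k(X) @>>> H^k(X_0) \\
@V{\cap\,[X]}V{\cong}V @VV{\cong}V \\
H_{6-k}(X) @>>> H_{6-k}(X,\Delta)
\end{CD}
\end{equation}
with coefficients in either $\Z/p$ or $\Z$. Its horizontal arrows are induced by inclusions.

\begin{lemma}\label{L:five}
In $H^5(X_0)$, one has $u_1v_1v_2 = u_2v_1v_2 \neq 0$.
\end{lemma}

\begin{proof}
The kernel of $H_1(X) \to H_1(X,\Delta)$ is the image of $H_1(\Delta)$, which is spanned by $(1,1)$. By \eqref{E:duality}, the kernel of the restriction $H^5(X) \to H^5(X_0)$ is spanned by the Poincar\'e dual $\delta \neq 0$ of $(1,1)$. Since $\sigma$ fixes $(1,1)$ and reverses the orientation of $X$, we have $\sigma^*\delta = -\delta$. But $\sigma^*$ interchanges the basis vectors $u_1v_1v_2$ and $u_2v_1v_2$ of $H^5(X)$, so $\delta$ is a non-zero multiple of their difference. The kernel therefore contains this difference and neither of the two basis vectors.
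\end{proof}

As $p$ is odd, no power of $\rho$ has eigenvalue $-1$. The formula $s([x]) = ([x],[-x])$, $x \in S^3$, thus defines a map $s: L \to X_0$ with $\pr_1\circ\, s = \operatorname{id}_L$.

\begin{lemma}\label{L:three}
The maps $s: L \to X_0$ and $\pr_1: X_0 \to L$ induce isomorphisms on $H^3(\,\cdot\,;\Z)/\Tor$.
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
H_3(\Delta;\Z) \longrightarrow H_3(X;\Z) \longrightarrow H_3(X,\Delta;\Z) \longrightarrow H_2(\Delta;\Z) = 0.
\]
Its first two groups have ranks one and two, and the map between them is injective because $\Delta$ is a retract of $X$. By \eqref{E:duality}, it follows that $H^3(X_0;\Z)/\Tor \cong \Z$. Now $\pr_1^*$ and $s^*$ are homomorphisms of infinite cyclic groups with $s^*\circ\pr_1^* = \operatorname{id}$, so both are isomorphisms.
\end{proof}


\section{Homotopy equivalences and fundamental groups}\label{S:heq}
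Let $f: X'_0 \to X_0$ be a homotopy equivalence. The theorem of the introduction is the combination of the next two propositions.

\begin{proposition}\label{P:scalar}
One of the maps $f$ and $\sigma\circ f$ acts on the fundamental groups by a scalar matrix.
\end{proposition}

\begin{proof}
Write
\[
f_* = \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in GL(2,\Z/p),
\]
so that $f^*u_1 = au'_1 + bu'_2$ and $f^*u_2 = cu'_1 + du'_2$. By naturality of the Bockstein, the same formulas hold with $v$ in place of $u$. Pulling back the relations \eqref{E:squares} gives
\[
0 = (av'_1 + bv'_2)^2 = 2ab\,v'_1v'_2, \qquad 0 = (cv'_1 + dv'_2)^2 = 2cd\,v'_1v'_2.
\]
Lemma \ref{L:five} shows that $v'_1v'_2 \neq 0$, hence $ab = cd = 0$. The invertible matrix $f_*$ thus has a zero in each row, and is diagonal or anti-diagonal. Replacing $f$ by $\sigma\circ f$ in the second case, we may assume that $b = c = 0$. Lemma \ref{L:five}, applied first to $X_0$ and then to $X'_0$, now gives
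\[
0\; =\; f^*\big((u_1 - u_2)\,v_1v_2\big)\; =\; ad\,(au'_1 - du'_2)\,v'_1v'_2\; =\; ad\,(a - d)\,u'_1v'_1v'_2.
\]
Since $ad$ is a unit and $u'_1v'_1v'_2 \neq 0$, we conclude that $a = d$.
\end{proof}

\begin{proposition}\label{P:congruence}
If $f_* = \diag\,(\alpha,\alpha)$, then $\pm\,q' \equiv q\alpha^2 \pmod p$.
\end{proposition}

\begin{proof}
Let $g$ be the composition
\[
\begin{CD}
L' @>s'>> X'_0 @>f>> X_0 @>\pr_1>> L.
\end{CD}
\]
The first coordinate of $s'_*(1)$ is $1$, so $g$ induces multiplication by $\alpha$ on the fundamental groups. All three arrows induce isomorphisms on $H^3(\,\cdot\,;\Z)/\Tor$, the outer two by Lemma \ref{L:three}. Hence $\deg g = \pm 1$, and Lemma \ref{L:degree} gives the congruence.
\end{proof}

\begin{remark}
The same proof establishes the theorem when $p$ is a power of an odd prime. The cohomology of $L$ is then a free $\Z/p$--module, so the K\"unneth formula still applies. In Lemma \ref{L:five}, the class $\delta$ has order $p$ and is therefore a unit multiple of the difference of the basis vectors. It follows that $u_1v_1v_2$, and with it $v_1v_2$, has order $p$ in $H^*(X_0)$, which is what the cancellations in Proposition \ref{P:scalar} require. Lastly, each row of an invertible matrix over the local ring $\Z/p$ contains a unit, so the equations $ab = cd = 0$ still put a zero in each row.
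\end{remark}


\begin{thebibliography}{10}

\bibitem{ADH}
A.~Amabel, A.~Debray, P.~Haine, {\em Differential cohomology: categories, characteristic classes, and connections}, arXiv:2109.12250

\bibitem{auckly}
D.~Auckly, {\em Topological methods to compute Chern--Simons invariants}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 229--251

\bibitem{bredon}
G.~Bredon, Topology and Geometry. Springer, 1993

\bibitem{cohen}
M.~Cohen, A Course in Simple-Homotopy Theory. Springer, 1973

\bibitem{DGL}
C.~Dom\'inguez, J.~Gonz\'alez, P.~Landweber, {\em The integral cohomology of configuration spaces of pairs of points in real projective spaces}, Forum Math. \textbf{25} (2013); arXiv:1106.4593

\bibitem{ES}
K.~Evans-Lee, N.~Saveliev, {\em On the deleted squares of lens spaces}, arXiv:1502.03408

\bibitem{KK}
P.~Kirk, E.~Klassen, {\em Chern--Simons invariants of 3-manifolds and representation spaces of knot groups}, Math. Ann. \textbf{287} (1990), 343--367

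\bibitem{LS}
R.~Longoni, P.~Salvatore, {\em Configuration spaces are not homotopy invariant}, Topology \textbf{44} (2005), 375--380

\bibitem{miller}
M.~Miller, {\em Rational homotopy models for two-point configuration spaces of lens spaces}, Homology Homotopy Appl. \textbf{13} (2011), no.~2, 43--62

\bibitem{MS}
J.~Milnor, J.~Stasheff, Characteristic Classes. Princeton Univ. Press, 1974

\end{thebibliography}
\end{document}
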